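\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\Lam}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Kneser's Problem at Positive Lyapunov Exponent]{Synchronizing Pr\"ufer Angles and
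Kneser's Problem at Positive Lyapunov Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a decaying perturbation of a one-dimensional Schr\"odinger operator produces
infinitely many eigenvalues at a gap edge where the Lyapunov exponent is positive. The critical
coupling is given by local ground state energies. For i.i.d.\ potentials, and for all analytic
one-frequency potentials with an arbitrary irrational frequency, this yields an exact test in
terms of the integrated density of states.

For the latter class Kneser's constant vanishes for almost every phase, and the first moment
theorem of Rofe-Beketov fails. For Diophantine frequencies and acceleration one, in particular
for the supercritical almost Mathieu operator, we compute Kneser's constant for every phase.
Up to an explicit factor, it is the square of an inhomogeneous Diophantine approximation constant.
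\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the accumulation of eigenvalues at the edge $E$ of a spectral gap of
\be
\tau_0=-\frac{d^2}{dx^2}+q_0 \qquad\text{or}\qquad (\tau_0u)(n)=-u(n+1)-u(n-1)+q_0(n)u(n)
\ee
under a perturbation $\tau_1=\tau_0-\mu w$, where $w$ decreases to zero. The problem is to find
the critical coupling $\mu_c(w)$ which separates finitely many eigenvalues from infinitely many.

For $q_0=0$, Kneser \cite{kn} found $\mu_c(x^{-2})=\frac14$. For periodic $q_0$, Rofe-Beketov
showed that $\int^\infty xw(x)dx<\infty$ allows only finitely many eigenvalues in each gap
\cite{rb1}, and he expressed the critical coupling through the effective mass \cite{rb2} (see also
Schmidt \cite{kms}). If the integrated density of states grows like $\nu_0\sqrt\eps$ at distance
$\eps$ from the edge, his formula reads
\be\label{eq:rb}
\mu_c(x^{-2})=\frac{1}{4\pi^2\nu_0^2}.
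\ee
Kr\"uger and Teschl \cite{kt} combined this with the criterion of Gesztesy and \"Unal \cite{gu}
into a general theory of admissible gap edges. Kr\"uger \cite{kr} applied it to quasi-periodic
operators at high energy. Damanik, Li, You, and Zhou \cite{dlyz} extended the first moment theorem
to quasi-periodic operators in the almost reducible regime.

In these results on decaying perturbations the solutions of $\tau_0u=Eu$ grow subexponentially.
This leaves out random operators and quasi-periodic operators at large coupling, for which the
Lyapunov exponent $\gamma(E)$ is positive. The closest results I know in that regime concern the
bottom of the spectrum of Bernoulli-type models. There Molchanov and Vainberg \cite{mv} and Holt,
Molchanov, and Vainberg \cite{hmv} found a logarithmic borderline by studying long intervals on
which the potential vanishes.

Two questions remain. What replaces Kneser's criterion at a general gap edge with
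$\gamma(E)>0$? And what does it say for quasi-periodic operators? We answer the first for all
bounded ergodic potentials, and the second for all analytic potentials with one frequency.

The answer differs in kind from (\ref{eq:rb}). Consider the almost Mathieu operator,
$q_0(n)=2\lambda\cos2\pi(\theta+n\alpha)$, with $\lambda>1$ and Diophantine $\alpha$. At each gap
edge the integrated density of states still grows like $\nu_0\sqrt\eps$. However, we will show that
for every phase $\theta$
\be\label{eq:amo}
\mu_c(x^{-2})=\frac{4}{\nu_0^2}\Big(\liminf_{n\to+\infty}n\,\|\theta-\theta_E+n\alpha\|\Big)^2,
\ee
where $\theta_E\in\{0,\frac12,\frac\alpha2,\frac{1+\alpha}2\}$ depends on the edge and $\|\cdot\|$ is
the distance to $\Z$. For the golden mean and almost every $\theta$, the number of eigenvalues is
finite if and only if $\int^\infty\sqrt{w}<\infty$.

The proofs use neither reducibility nor Anderson localization. Instead of averaging the Pr\"ufer
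equation, we show that all Pr\"ufer angles can be steered to a common value across any interval with
a large transfer matrix, by a relatively negligible change of the perturbation
(Lemma~\ref{lem:sync}).

\section{Main results}
\label{sec:res}

We treat the continuous and the discrete case together; on $\Z$, integrals in $x$ are sums. The
potential $q_0$ is real and bounded, and $H_0$ is the operator given by $\tau_0$ on the whole line.
We fix $E$ and $0<\delta\le1$ such that
\be
E\in\sig(H_0),\qquad (E-2\delta,E)\cap\sig(H_0)=\emptyset .
\ee
For an edge at the other end of a gap, reverse the signs of $\tau_0-E$, of the perturbation, and of
the Pr\"ufer angles throughout.

Let $\tau_1=\tau_0+\Delta q$ on $(0,\infty)$, where $\Delta q$ is bounded and tends to zero. We call
$\tau_1-E$ \emph{relatively oscillatory} (with respect to $\tau_0-E$) if the difference of the
Pr\"ufer angles of the two equations is unbounded. This holds if and only if the eigenvalues of the
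Dirichlet realization of $\tau_1$ accumulate at $E$ from below; see \cite{gst} and
\cite[Sect.~3]{kt}, and \cite{te} for the discrete case.

\begin{definition}
A \emph{weight} is a positive nonincreasing function $w$ on $[0,\infty)$ with $w\to0$ such that
$x^Aw(x)$ is eventually nondecreasing for some $A$. It is \emph{power-like} if also $x^aw(x)$ is
eventually nonincreasing for some $a>0$. Its \emph{critical coupling} is
$$
\mu_c(w)=\sup\{\mu\ge0\,|\,\tau_0-\mu w-E\text{ is not relatively oscillatory}\}\in[0,\infty].
$$
\end{definition}

\noindent
Only large $x$ matter, so $x^{-s}$ and $(\log x)^{-s}$ count as weights for $s>0$. By Sturm
comparison, a general $\tau_1-E$ is relatively oscillatory if $\limsup\Delta q/w<-\mu_c(w)$ and
relatively nonoscillatory if $\liminf\Delta q/w>-\mu_c(w)$.

Intervals $\Lam=[c,d)$ will have integer endpoints (rounded down if necessary) and length
$|\Lam|\ge2$. Let $T_\Lam(z)$ be the transfer matrix of $\tau_0-E-z$ over $\Lam$, and
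$T_\Lam=T_\Lam(0)$. Define the \emph{local ground state energy} $e(\Lam)\in[0,\infty]$ by
\be
\frac1{\delta+e(\Lam)}=\sup\sig(\chi_\Lam R\chi_\Lam),\qquad R=(H_0-E+\delta)^{-1}\le\frac1\delta .
\ee
In other words, $E+e(\Lam)$ is the first eigenvalue above the gap of $\tau_0$ on $\Lam$, with the
boundary conditions of the Weyl solutions at $E-\delta$.

We begin with a deterministic criterion.

\begin{theorem}\label{thm:det}
Suppose $\lim_{x\to\infty}\frac1x\log\|T_{[0,x)}\|=\gamma>0$. Then, for every weight $w$ and every
$\rho\in(0,1)$,
\be\label{eq:det}
\mu_c(w)=\liminf_{x\to\infty}\frac{e([\rho x,x))}{w(x)}.
\ee
\end{theorem}

\noindent
Positivity of $\gamma$ cannot be dropped. For $q_0=0$ and $w=x^{-2}$ the right-hand side is
$\pi^2(1-\rho)^{-2}$ rather than $\frac14$.

Next let $q_0=q_\omega$ be ergodic. That is, $q_\omega$ is uniformly bounded and
$q_{S\omega}(x)=q_\omega(x+1)$ for an invertible ergodic transformation $S$ of a probability space.
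Let $E$ be a gap edge of the almost sure spectrum, $N$ the integrated density of states, and
\be
\nu(\eps)=N(E+\eps)-N(E).
\ee
We call $q_\omega$ i.i.d.\ if its restrictions to the cells $[n,n+1)$ are independent.

\begin{theorem}\label{thm:erg}
Let $q_\omega$ be ergodic with $\gamma(E)>0$ and let $w$ be a weight. Then $\mu_c(w)$ is almost
surely constant, and the following holds.
\begin{enumerate}
\item[(i)] $\mu_c(w)\ge\sup\{\mu\ge0\,|\,\int^\infty\nu(\mu w(x))\,dx<\infty\}$.
\item[(ii)] If $w$ is power-like, then $\mu_c(w)=0$ or $\mu_c(w)=\infty$.
\item[(iii)] If $q_\omega$ is i.i.d., then equality holds in \textup{(i)}.
\end{enumerate}
\end{theorem}

\noindent
By (ii), a finite nonzero almost sure Kneser constant as in (\ref{eq:rb}) forces $\gamma(E)=0$.
By (iii), a Lifshitz tail $\log\nu(\eps)\sim-L\eps^{-1/2}$ gives $\mu_c((\log x)^{-2})=L^2$. For
Bernoulli-type potentials at the bottom of the spectrum this borderline is due to \cite{hmv,mv}.
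Here the distribution and the gap are arbitrary.

For quasi-periodic potentials the arithmetic of the frequency enters. Let $\alpha$ be irrational and
\be\label{eq:qp}
q_\theta(n+x)=v(\theta+n\alpha,x),\qquad n\in\Z,\quad x\in[0,1),\quad\theta\in\T=\R/\Z,
\ee
where $v$ is real, measurable, and has a bounded extension to $\{|\im\theta|<h\}\times[0,1)$ which is
holomorphic in $\theta$. On $\Z$ this is $v(\theta+n\alpha)$. On $\R$ it includes
$f(x,\theta+\alpha x)$ for all real analytic $f$ on $\T^2$. Let $Q_k$ be the continued fraction
denominators of $\alpha$, and write $Q(x)=Q_k$, $Q^+(x)=Q_{k+1}$ if $Q_k\le x<Q_{k+1}$.

The next theorem is our main result.

\begin{theorem}\label{thm:qp}
Let $q_\theta$ be as in (\ref{eq:qp}) with any irrational $\alpha$, let $\gamma(E)>0$, and let $w$ be a
weight. Set
\be
\Sigma(\mu)=\sum_{n=1}^\infty\min\Big\{\nu(\mu w(n)),\frac1{Q^+(n)}\Big\}.
\ee
Then $\mu_c(w)=\sup\{\mu\ge0\,|\,\Sigma(\mu)<\infty\}$ for almost every $\theta$.
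\end{theorem}

\begin{remark}
(i). If $w$ is power-like, then by Theorem~\ref{thm:erg}~(ii) the number of eigenvalues is almost
surely finite for all $\mu>0$ if $\Sigma(1)<\infty$, and infinite for all $\mu>0$ otherwise.

(ii). If $\alpha$ has bounded partial quotients, then $\Sigma(\mu)<\infty$ is equivalent to
$\int^\infty\nu(\mu w)<\infty$, by Cauchy condensation.

(iii). Series of this form were introduced by Fuchs and Kim \cite{fk} in their refinement of
Kurzweil's theorem \cite{ku} on inhomogeneous approximation.
\end{remark}

\noindent
In particular, the first moment theorems of \cite{dlyz,rb1} fail at every such edge.

\begin{corollary}\label{cor:mom}
For every irrational $\alpha$ there is a weight $w$ with $\int_0^\infty xw(x)dx<\infty$ such that, for
every potential (\ref{eq:qp}) and every gap edge with $\gamma(E)>0$, we have
$\mu_c(w)=\mu_c(x^{-2})=0$ for almost every $\theta$.
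\end{corollary}

To treat every phase we need Avila's acceleration \cite{av}. If $\gamma_y$ is the Lyapunov exponent
at $E$ for the phases $\theta+\mathrm{i}y$, then
$\kappa=\lim_{y\downarrow0}(\gamma_y-\gamma_0)/(2\pi y)$. In our situation $\kappa$ is a positive
integer. We call $\alpha$ \emph{Diophantine} if $\inf_{n\ge1}n^2\|n\alpha\|>0$, which holds for almost
every $\alpha$.

\begin{theorem}\label{thm:all}
Let $q_\theta$ be as in (\ref{eq:qp}) with Diophantine $\alpha$, and suppose $\gamma(E)>0$ and
$\kappa=1$. Then $\nu_0=\lim_{\eps\downarrow0}\nu(\eps)/\sqrt\eps$ exists and lies in $(0,\infty)$.
Moreover, there is a phase $\theta_E$, at which $E$ is an eigenvalue of $H_0$, such that for every
$\theta$ and every weight $w$
\be\label{eq:all}
\mu_c(w)=\frac4{\nu_0^2}\liminf_{n\to+\infty}\frac{\|\theta-\theta_E+n\alpha\|^2}{w(n)}.
\ee
\end{theorem}

\begin{corollary}\label{cor:amo}
For the almost Mathieu operator with $\lambda>1$ and Diophantine $\alpha$, formulas (\ref{eq:amo})
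and (\ref{eq:all}) hold at every gap edge, with
$\theta_E\in\{0,\frac12,\frac\alpha2,\frac{1+\alpha}2\}$.
\end{corollary}

\noindent
For the golden mean and $\theta=\theta_E$, Hurwitz's constant gives $\mu_c(x^{-2})=4/(5\nu_0^2)$. For
the same frequency and almost every $\theta$ we obtain a logarithmic scale. With the iterated
logarithms $\log_j$ and $L_n(x)=x\log_1(x)\cdots\log_n(x)$, the weight $L_n^{-2}$ is oscillatory at
every positive coupling, while $L_n^{-2}\log_n^{-s}$ with $s>0$ is oscillatory at none.

For cosine-like potentials at large coupling, the description of gap edges by quadratic extrema of
eigenvalue functions goes back to Sinai \cite{si}. For the almost Mathieu operator, the link between
gap edges and the four phases above is known from Aubry duality; see Puig \cite{pu} and Avila and
Jitomirskaya \cite{aj}. The proof below uses neither large coupling nor duality.

\section{Counting eigenvalues in a gap}
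\label{sec:count}

This section adapts renormalized oscillation theory \cite{gst,te} to the quantity $e(\Lam)$. We
write $\vec u=(u,u')=|\vec u|(\sin\vt,\cos\vt)$. On $\Z$ we put $u'(n)=u(n)-u(n-1)$. One step of the
equation is then a product of two shears, and we lift each to the angle $\vt\in\R$ so that its
invariant direction stays fixed.

A \emph{$V$-trajectory} is the Pr\"ufer angle of a solution of $(\tau_0-E-V)u=0$. For $\Lam=[c,d)$,
let $\Phi^V_\Lam(\vp)$ be the value at $d$ of the $V$-trajectory with value $\vp$ at $c$. It increases
with $\vp$, is nondecreasing in $V$, and satisfies $\Phi^V_\Lam(\vp+\pi)=\Phi^V_\Lam(\vp)+\pi$. For
constant $V=z$ we have $\partial_z\Phi^z_\Lam=|\vec u(d)|^{-2}\int_\Lam u^2>0$. In particular,
\be\label{eq:push}
\partial_z\Phi^z_\Lam\ge c_0>0,\qquad \partial_\vp\Phi^z_\Lam\le C\qquad\text{if }|\Lam|=2,\ |z|\le1.
\ee
Here and below, $C$ denotes constants which may change from line to line.

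Let $u_\pm$ be the solutions at energy $E-\delta$ which are square integrable near $\pm\infty$. Choose
their Pr\"ufer angles such that $\vt_-<\vt_+<\vt_-+\pi$. The \emph{index} of an angle $\vp$ at $x$ is
$$
\iota_x(\vp)=\floor{(\vp-\vt_+(x))/\pi}+1 .
$$
Thus $\vt_-$ has index $0$, and the index is nondecreasing along every $V$-trajectory with $V\ge0$.
Put
$$
n(\Lam,\eps)=\iota_d\big(\Phi^\eps_\Lam(\vt_-(c))\big),\qquad\eps\ge0.
$$

\begin{lemma}\label{lem:count}
The operator $\chi_\Lam R\chi_\Lam$ has exactly $n(\Lam,\eps)$ eigenvalues in
$[(\delta+\eps)^{-1},\infty)$, all of them simple. Hence $n(\Lam,\eps)$ is nondecreasing in $\Lam$,
$n(\Lam,0)\le1$, and $n(\Lam,\eps)\ge1$ if and only if $e(\Lam)\le\eps$.
\end{lemma}

\begin{proof}
Let $z>-\delta$. Via $g=Rf$, eigenfunctions $f$ with eigenvalue $(\delta+z)^{-1}$ correspond to square
integrable solutions of $(\tau_0-E+\delta)g=(\delta+z)\chi_\Lam g$. Such a solution is unique up to a
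factor, and it exists if and only if $\Phi^z_\Lam(\vt_-(c))\in\vt_+(d)+\pi\Z$. The left-hand side is
continuous and strictly increasing in $z$, and it equals $\vt_-(d)$ at $z=-\delta$. This proves the
first claim. The others follow from the min-max principle and $R\le1/\delta$.
\end{proof}

\noindent
Thus $0$-trajectories have bounded index. Consequently, $\tau_0-\mu w-E$ is relatively oscillatory if
and only if the index of a $\mu w$-trajectory is unbounded.

\begin{lemma}\label{lem:lower}
There is an $\ell\in\N$ with the following property. If $V\ge0$, and $V\ge\eps$ on $\Lam=[c,d)$, then
the index of every $V$-trajectory increases by at least $n(\Lam,\eps)$ between $c-\ell$ and $d$.
\end{lemma}

\begin{proof}
It suffices to find $\ell$ such that $\Phi^0_{[x,x+\ell)}(\vt_+(x))\ge\vt_-(x+\ell)+\pi$ for all $x$.
Indeed, a trajectory with index $k$ at $c-\ell$ is then at least $\vt_-(c)+k\pi$ at $c$.

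By (\ref{eq:push}), the $0$-trajectory starting at $\vt_+(x)$ is at least $\vt_++c_0\delta$ after two
cells. Since $E-\delta\notin\sig(H_0)$, the equation at this energy has a uniform exponential
dichotomy. By comparison, the trajectory therefore exceeds $\vt_-+\pi-c_0\delta/C$ after a bounded
number of further cells, with $C$ from (\ref{eq:push}). Two more cells and (\ref{eq:push}) finish the
proof.
\end{proof}

\noindent
In particular, we obtain a sufficient condition for oscillation:
\be\label{eq:osc}
\mu_c(w)\le\mu\quad\text{if}\quad e([c_j,d_j))\le\mu w(d_j)\ \text{ for some intervals with }c_j\to\infty.
\ee

\section{Synchronizing Pr\"ufer angles and relative oscillation criteria}
\label{sec:sync}

Cutting the half-line into pieces normally changes the number of eigenvalues by one per cut, which is
useless for a question of finiteness. We now show that cuts at suitable places cost nothing. Write
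$\gamma$ for the positive Lyapunov exponent at $E$.

\begin{definition}
An interval $J$ is an \emph{$\eps$-barrier} if $|J|\ge\frac{12}\gamma\log\frac1\eps$ and
$\|T_J\|\ge\E^{\gamma|J|/2}$.
\end{definition}

Choose $C_1$ such that $\log\|T_J(z)\|\le C_1|J|$ for all $J$ and all complex $|z|\le1$. Set
$$
\eps^*=\eps+\eps^{1+\eta},\qquad\eta=\min\Big\{\frac12,\frac{\gamma}{10C_1}\Big\}.
$$

\begin{lemma}\label{lem:sync}
Let $\eps>0$ be sufficiently small and let $J$ be an $\eps$-barrier. Then there is a $\beta\in\R$ such
that, for every $\vp$, the interval $[\Phi^\eps_J(\vp),\Phi^{\eps^*}_J(\vp)]$ meets $\beta+\pi\Z$.
\end{lemma}

\begin{proof}
Let $J_-$ and $J_+$ consist of the first two and the last two cells of $J$, and let $J'$ be the rest.
Put $h=\eps^{1+\eta}/3$ and $I=[\eps+h,\eps+2h]$.

We first move the growth of the transfer matrix from $z=0$ to some $z_1\in I$. The Green function of
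$\C\setminus I$ with pole at infinity is $G(z)=\log|\zeta+\sqrt{\zeta^2-1}|$, where
$\zeta=2(z-\eps)/h-3$. For small $\eps$ it satisfies $G\ge\log\frac1\eps$ on $|z|=1$ and
$G(0)\le2\eta\log\frac1\eps$. The function $g(z)=\log\|T_{J'}(z)\|$ is subharmonic and nonnegative.
The maximum principle in the unit disc slit along $I$ gives
$$
\frac\gamma2|J|-4C_1\le g(0)\le\max_Ig+\frac{C_1|J|\,G(0)}{\log(1/\eps)}\le\max_Ig+\frac\gamma5|J|.
$$
Hence $\|T_{J'}(z_1)\|\ge\E^{\gamma|J|/4}\ge\eps^{-3}$ for some $z_1\in I$.

By the singular value decomposition there are angles $\vp'$ and $\beta'$ such that $\Phi^{z_1}_{J'}$
maps each angle at distance at least $\eps^3$ from $\vp'+\pi\Z$ to within $\eps^3$ of $\beta'+\pi\Z$.
Let $\beta=\Phi^{z_1}_{J_+}(\beta')$.

Now let $\vp$ be given. By (\ref{eq:push}), the interval
$[\Phi^\eps_{J_-}(\vp),\Phi^{\eps^*}_{J_-}(\vp)]$ has length at least $3c_0h$, which is much larger
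than $\eps^3$. So it contains an angle which $\Phi^{z_1}_{J'}$ maps to within $\eps^3$ of some
$\beta'+k\pi$. Monotonicity and (\ref{eq:push}) give
$$
\Phi^\eps_J(\vp)\le\Phi^\eps_{J_+}(\beta'+k\pi+\eps^3)\le\beta+k\pi+C\eps^3-c_0h\le\beta+k\pi .
$$
In the same way, $\Phi^{\eps^*}_J(\vp)\ge\beta+k\pi$.
\end{proof}

\noindent
This leads to a counterpart of Lemma~\ref{lem:lower}.

\begin{lemma}\label{lem:upper}
Let $J_j=[c_j,d_j)$, $0\le j\le m$, be disjoint and ordered from left to right, and let
$\eps_0\ge\dots\ge\eps_m>0$ be sufficiently small. Put $c_{-1}=d_{-1}=c_0$ and $\eps_{-1}=\eps_0$.
If $V\le\eps_j$ on $[d_{j-1},d_j)$ for each $j$, then
$$
\iota_{d_m}\big(\Phi^V_{[c_0,d_m)}(\vt_-(c_0))\big)\le\sum_{j=0}^mn([c_{j-1},d_j),\eps_{j-1}^*)
+\#\{j\,|\,J_j\text{ is not an $\eps_j$-barrier}\}.
$$
\end{lemma}

\begin{proof}
If $J_j$ is an $\eps_j$-barrier, take $\beta_j$ from Lemma~\ref{lem:sync}, normalized to have index $0$
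at $d_j$. Otherwise, and for $j=-1$, put $\beta_j=\vt_-(d_j)$. In both cases
\be\label{eq:restart}
\Phi_{J_j}^{\eps_j^*}(\vt_-(c_j))\ge\beta_j,\qquad j\ge0.
\ee
For a barrier this holds because $\Phi_{J_j}^{\eps_j}(\vt_-(c_j))$ has nonnegative index, so that the
point $\beta_j+k\pi$ provided by Lemma~\ref{lem:sync} has $k\ge0$.

Let $\vp_j$ and $\vp_j^*$ be the values at $d_j$ of the $\eps_j$- and the $\eps_j^*$-trajectory which
start from $\beta_{j-1}$ at $d_{j-1}$. For a barrier, Lemma~\ref{lem:sync} and monotonicity give an
integer $k_j$ with $\vp_j\le\beta_j+k_j\pi\le\vp_j^*$, so $k_j\le\iota_{d_j}(\vp_j^*)$. Otherwise we
put $k_j=\iota_{d_j}(\vp_j^*)+1$, and again $\vp_j\le\beta_j+k_j\pi$. By induction, the $V$-trajectory
is at most $\beta_m+\pi\sum_jk_j$ at $d_m$. Finally, (\ref{eq:restart}) shows that
$\iota_{d_j}(\vp_j^*)\le n([c_{j-1},d_j),\eps_{j-1}^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
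Denote the right-hand side of (\ref{eq:det}) by $\mu_0$. Then $\mu_c(w)\le\mu_0$ by (\ref{eq:osc}).

Conversely, let $0<\mu<\mu_0$. Choose $r>1$ with $r^{-2}>\rho$ and $r^{3A}\mu<\mu_0$. Put
$x_j=\floor{r^j}$ and $\eps_j=\mu w(x_{j-2})$, so that $\log(1/\eps_j)=O(j)$. We have
$$
\log\|T_{[x_{j-1},x_j)}\|\ge\log\|T_{[0,x_j)}\|-\log\|T_{[0,x_{j-1})}\|=(\gamma+o(1))(x_j-x_{j-1}).
$$
Hence $[x_{j-1},x_j)$ contains an $\eps_j$-barrier $J_j$ for all large $j$. This is the only use of the
hypothesis. For large $j$ we also have
$$
\eps_{j-1}^*\le(1+o(1))r^{3A}\mu w(x_j)<e([\rho x_j,x_j))\le e([x_{j-2},x_j)).
$$
Apply Lemma~\ref{lem:upper} with $V=\mu w$, starting from a large $j$. All terms on its right-hand side
vanish, so the index stays bounded.
\end{proof}

Now let $q_\omega$ be ergodic; see \cite{cl} for the basic facts used below. Theorem~\ref{thm:det}
applies almost surely. Since $\pi N$ is the rotation number,
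$\frac1x\EE\,n([0,x),\eps)\to\nu(\eps)$. Put
$$
D(X,\eps)=\{\omega\,|\,e_\omega([0,X))\le\eps\}.
$$
Apply Lemma~\ref{lem:lower} to intervals of length $X$ at distance $\ell$ from each other, and
Lemma~\ref{lem:upper} to adjacent intervals of length $X$. Taking expectations gives, for small $\eps$,
\begin{gather}
\PP(D(X,\eps))\le\EE\,n([0,X),\eps)\le(X+\ell)\nu(\eps),\label{eq:E1}\\
X\nu(\eps)\le\EE\,n([0,2X),\eps^*)+\PP([0,X)\text{ is not an $\eps$-barrier}).\label{eq:E2}
\end{gather}
Moreover, Theorem~\ref{thm:det} and monotonicity show that, almost surely,
\be\label{eq:nonosc}
\mu_c(w)\ge\mu\quad\text{if $\omega$ lies in only finitely many }D(2^{j+1},\mu w(2^j)).
\ee

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
By (\ref{eq:det}), $\mu_c(w)$ is measurable. It is $S$-invariant because $w(x+1)/w(x)\to1$. Hence it is
almost surely constant.

(i). If the integral converges, then $\sum_j2^j\nu(\mu w(2^j))<\infty$. Now use (\ref{eq:E1}), the
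Borel--Cantelli lemma, and (\ref{eq:nonosc}).

(ii). The argument is in the spirit of Tanny's zero-one law \cite{ta}. Suppose $0<\mu<\mu_c(w)$. For
some $x_0$, the set of $\omega$ with $e_\omega([x,2x))\ge\mu w(2x)$ for all $x\ge x_0$ has positive
probability. By the ergodic theorem, the times $t_i$ at which a typical orbit visits this set satisfy
$t_{i+1}/t_i\to1$. Fix $s\in(0,\frac14)$. For large $y$ there is then a visit at some time
$t\in[(1-3s)y,(1-2s)y-2]$. With $x=\lceil(y-t)/2\rceil$ we have $[(1-s)y,y)\subset[t+x,t+2x)$ and
$2x\le4sy$. Thus
$$
e_\omega([(1-s)y,y))\ge\mu w(4sy)\ge\mu(4s)^{-a}w(y).
$$
Theorem~\ref{thm:det} with $\rho=1-s$ gives $\mu_c(w)\ge\mu(4s)^{-a}$. Let $s\to0$.

(iii). Let $0<\mu<\mu'<\mu_c(w)$ and $V=\mu'w$. Let $\iota(x)$ be the index of the $V$-trajectory
starting from $\vt_-(0)$. Then $\iota(\infty)<\infty$ almost surely. We claim that
$\EE\,\iota(\infty)<\infty$.

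Choose $M$ with $\PP(\iota(\infty)\ge M)\le\frac12$. The quantity
$Z(c,d)=\frac1\pi(\Phi^V_{[c,d)}(0)-\Phi^{-\delta}_{[c,d)}(0))$ depends only on the cells in $[c,d)$,
and it differs from $\iota(d)-\iota(c)$ by at most $3$. Let $t_0=0$, and let $t_{k+1}$ be the first $d$
with $Z(t_k,d)\ge M+3$. By independence, $\PP(t_k<\infty)\le2^{-k}$. The index grows by a bounded
amount between consecutive $t_k$ and after the last finite one. This proves the claim.

Put $\eps_j=\mu w(4^{j+1})$. For large $j$ we have $V\ge\eps_j^*$ on $[4^j,3\cdot4^j)$. So
Lemma~\ref{lem:lower} gives $\sum_j\EE\,n([4^j,3\cdot4^j),\eps_j^*)<\infty$. The events that
$[4^j,2\cdot4^j)$ is not an $\eps_j$-barrier are independent, and almost surely only finitely many
occur. Hence their probabilities are summable. Now (\ref{eq:E2}) yields
$\sum_j4^j\nu(\eps_j)<\infty$, that is, $\int^\infty\nu(\mu w)<\infty$.
\end{proof}

\section{Quasi-periodic backgrounds}
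\label{sec:qp}

Let $q_\theta$ be as in (\ref{eq:qp}) with $\gamma=\gamma(E)>0$. We write $|\cdot|$ for Lebesgue measure
on $\T$ and note that $e_{\theta+m\alpha}(\Lam)=e_\theta(\Lam+m)$. The auxiliary
Lemmas~\ref{lem:bar}--\ref{lem:target} are proved in the appendices. First we show that small local
energies already occur on short intervals.

\begin{lemma}\label{lem:loc}
Let $\eps$ be small and $Q_k\ge C\log\frac1\eps$, with $C$ sufficiently large. If
$e_\theta(\Lam)\le\eps$, then $e_\theta(\Lam')\le\eps^*$ for some $\Lam'=[mQ_k,(m+4)Q_k)$, $m\in\Z$,
which meets $\Lam$. In particular, $D(4Q_k,\eps^*)\ne\emptyset$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bar}~(i), each block $[2jQ_k,2(j+1)Q_k)$ contains an $\eps$-barrier. Apply
Lemma~\ref{lem:upper} to the barriers in the blocks which meet $\Lam$ and in one more block on each
side. The left-hand side is positive, hence so is one of the terms on the right. The last claim follows
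since $\sup\sig(R)=1/\delta$, so that $e(\Lam)\to0$ as $\Lam$ exhausts the line.
\end{proof}

We will also use the operator $P(\theta)=\delta-\delta^2R\ge0$, whose kernel is that of $H_0-E$. It is
bounded and holomorphic for $\theta$ in a strip. Let $P_\Lam(\theta)$ be its compression to functions
supported in $\Lam$. Then $\inf\sig(P_\Lam(\theta))=\delta e/(\delta+e)$ with $e=e_\theta(\Lam)$.
For a unit vector $f$, the function $\langle f,P(\theta)f\rangle$ is nonnegative and has a uniformly
bounded second derivative. So its square root is uniformly Lipschitz, and therefore
\be\label{eq:lip}
e_{\theta+t}(\Lam)\le C(e_\theta(\Lam)+t^2)
\ee
whenever the right-hand side is small.

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
Fix $\mu>0$ and write $\psi(x)=\nu(\mu w(x))$ and $X_j=2^j$. The terms of $\Sigma(\mu)$ are
nonincreasing, so we can use Cauchy condensation.

\emph{Suppose $\Sigma(\mu)=\infty$.} Let $Y_j=C_2X_j$, with the integer $C_2$ from
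Lemma~\ref{lem:bar}~(ii), and let $\eps_j=\mu w(4Y_j)$. That lemma and (\ref{eq:E2}) give, for large $j$,
$$
\int_\T n_\theta([0,2Y_j),\eps_j^*)\,d\theta\ge Y_j\big(\psi(4Y_j)-p_j\big),\qquad
p_j=\frac{C}{X_jQ(X_j)}.
$$
The integral is the sum of the measures of the sets $\{n_\theta\ge i\}$, $i\ge1$. Unless
$D(2Y_j,\eps_j^*)=\T$, these sets consist of at most $CY_j$ arcs in total, by Lemma~\ref{lem:zeros}.
Hence $D(2Y_j,\eps_j^*)$ contains an arc $I_j$, possibly empty, of length
$$
r_j=c_1\min\Big\{(\psi(4Y_j)-p_j)_+,\frac1{Q^+(X_j)}\Big\},
$$
where $c_1\in(0,\frac12]$ is fixed. The terms $p_j$ do not affect divergence, because
$$
\sum_jX_j\min\Big\{p_j,\frac1{Q^+(X_j)}\Big\}
\le C\sum_k\ \sum_{Q_k\le X_j<Q_{k+1}}\min\Big\{\frac1{Q_k},\frac{X_j}{Q_{k+1}}\Big\}
\le C\sum_k\frac{1+\log Q_k}{Q_k}
$$
is finite. Thus $\sum_jX_jr_j=\infty$. By Lemma~\ref{lem:target}, for $\theta$ in a set of positive
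measure there are infinitely many $j$ such that $\theta+n\alpha\in I_j$ for some $n\in[X_j,2X_j)$. For
these $j$ we have $e_\theta([X_j,4Y_j))\le\eps_j^*=(1+o(1))\mu w(4Y_j)$. By (\ref{eq:osc}),
$\mu_c(w)\le\mu$ on this set, and hence almost everywhere.

\emph{Suppose $\Sigma(\mu)<\infty$.} The terms with $Q_k/2\le n<Q_k$ are at least
$\min\{\psi(Q_k),1/Q_k\}$, and each $n$ lies in at most two of these ranges. Hence
\be\label{eq:sumk}
\sum_k\min\{Q_k\psi(Q_k),1\}<\infty .
\ee
Let $0<\mu'<\mu$ and $D_j=D(2X_j,\mu'w(X_j))$. By (\ref{eq:nonosc}), it suffices to show that almost
every $\theta$ lies in only finitely many $D_j$. By (\ref{eq:E1}), the sum of $|D_j|$ over all $j$ with
$\psi(X_j)\le1/Q^+(X_j)$ is finite.

Group the remaining $j$ according to the $k$ for which $Q_k\le X_j<Q_{k+1}$. For a nonempty group,
let $Z_k$ be its largest $X_j$. Then $\sum_kZ_k/Q_{k+1}<\infty$, and all $D_j$ of the group are contained
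in $D'_k=D(2Z_k,\mu'w(Q_k))$. For large $k$ and $\theta\in D'_k$, Lemma~\ref{lem:loc} gives an $m$ with
$$
\theta+mQ_k\alpha\in D(4Q_k,\mu w(Q_k)),\qquad\|mQ_k\alpha\|\le\frac{4Z_k}{Q_kQ_{k+1}}.
$$
The set $D(4Q_k,\mu w(Q_k))$ has measure at most $CQ_k\psi(Q_k)$ by (\ref{eq:E1}), and it consists of
at most $CQ_k$ arcs by Lemma~\ref{lem:zeros}. Therefore
$$
|D'_k|\le C\min\{Q_k\psi(Q_k),1\}+C\frac{Z_k}{Q_{k+1}}.
$$
This is summable, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mom}]
Let $w(x)=\sum_{k\ge1}(kQ_k)^{-2}\min\{1,(Q_k/x)^3\}$. This is a weight with finite first moment, and
$w(x)\le Cx^{-2}$. So it suffices to show $\mu_c(w)=0$.

For large $k$, the set $D(4Q_k,2Q_k^{-4})$ is nonempty by Lemma~\ref{lem:loc}. Let
$Q_k^{-2}\le t\le1/(2Q_k)$. By (\ref{eq:lip}), $D(4Q_k,Ct^2)$ contains an arc of length $t$. Its
translates by $-j\alpha$, $0\le j<Q_k$, are disjoint and lie in $D(5Q_k,Ct^2)$. Hence
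$\nu(Ct^2)\ge t/6$ by (\ref{eq:E1}). For fixed $\mu>0$ and large $k$ it follows that
$Q_k\nu(\mu w(Q_k))\ge\sqrt\mu/(Ck)$. So (\ref{eq:sumk}) fails, and $\Sigma(\mu)=\infty$.
\end{proof}

Now we turn to individual phases. The idea is that $\kappa=1$ leaves room for only one well of the
function $e_\theta(\Lam)$, up to translation by multiples of $\alpha$, and forces this well to be
quadratic.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Since $Q_{k+1}\le CQ_k^2$, we can always arrange $|\Lam'|\le(\log\frac1\eps)^3$ in Lemma~\ref{lem:loc}.
For the same reason, Lemma~\ref{lem:bar}~(i) provides the barriers needed in the proof of
Theorem~\ref{thm:det} for every $\theta$. So (\ref{eq:det}) holds for every $\theta$.

Let $X$ be large and $\Lam_X=[-X,X)$. Call a quantity \emph{tiny} if it is $O(\exp(-X^b))$ for some
$b>0$ independent of $X$. By Lemma~\ref{lem:hold}, $\nu$ maps tiny quantities to tiny quantities. By
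the same lemma we can fix $B\ge2$ such that $g_X=\exp(-(\log X)^B)$ satisfies $\nu(g_X)\le X^{-4}$.

\emph{Step 1: There is only one well.} We claim:
\begin{enumerate}
\item[(a)] $n_\theta(\Lam_X,g_X)\le1$ for all $\theta$. Hence $P_\Lam(\theta)$ has at most one eigenvalue
below $g_X/2$ if $\Lam\subset\Lam_X$.
\item[(b)] If $e_\theta(\Lam_X),e_{\theta'}(\Lam_X)\le\eps\le g_X$, then
$\|\theta'+m\alpha-\theta\|\le7X\nu(\eps)$ for some $|m|\le4X$.
\end{enumerate}
Suppose $e_\theta(\Lam_X)\le\eps\le g_X$. The points $\theta-j\alpha$, $X\le j\le5X$, lie in
$D(6X,\eps)$. Their mutual distances are at least $X^{-2}/C$, while
$|D(6X,\eps)|\le7X\nu(\eps)\le7X^{-3}$. So they lie in $4X+1$ different components. By
Lemma~\ref{lem:zeros}, the sets $\{n([0,6X),\eps)\ge i\}$ have only $6X+C$ components in total. If (a)
failed, the set with $i=2$ and $\eps=g_X$ would contribute $4X+1$ further components, which is
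impossible. In the situation of (b), two points $\theta-j\alpha$ and $\theta'-j'\alpha$ must lie in the
same component of $D(6X,\eps)$, which gives the claim.

\emph{Step 2: The phase $\theta_E$.} Let $X_k=5^k$ and $\eps_k=\exp(-X_k^{1/3})$. For large $k$,
Lemma~\ref{lem:loc} gives phases $\theta_k'$ with $e_{\theta_k'}(\Lam_{X_k})\le\eps_k$. We construct
$\theta_k$ with $e_{\theta_k}(\Lam_{X_k})\le\eps_{k-1}$, starting from some $\theta_{k_0}=\theta'_{k_0}$.
Given $\theta_k$, use (b) to choose $\theta_{k+1}=\theta_k'+m\alpha$ with $|m|\le4X_k$ and
$\|\theta_{k+1}-\theta_k\|\le7X_k\nu(\eps_{k-1})$. Then $e_{\theta_{k+1}}(\Lam_{X_{k+1}})\le\eps_k$, as
required. The $\theta_k$ converge to some $\theta_E$, and (\ref{eq:lip}) shows that
$e_{\theta_E}(\Lam_X)$ is tiny.

From now on $X$ is a power of two. Let $f_X$ be a real normalized ground state of
$P_{\Lam_X}(\theta_E)$. As a trial function for $P_{\Lam_{2X}}(\theta_E)$ it has tiny energy. By (a),
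$\|f_{2X}-f_X\|$ is tiny for a suitable choice of signs. So $f_X$ converges to a unit vector in the
kernel of $P(\theta_E)$, and $E$ is an eigenvalue.

\emph{Step 3: The curvature converges.} Let $\Lam_X\subset\Lam\subset\Lam_{10X}$. By (a) and analytic
perturbation theory, $e_\Lam(t)=e_{\theta_E+t}(\Lam)$ extends holomorphically to
$|t|\le r_X=g_{10X}/C$, with $|e_\Lam|\le1$. Write $e_X=e_{\Lam_X}$. Since $e_X(0)$ is tiny and
$e_X\ge0$ for real $t$, also $e_X'(0)$ is tiny. Hence
\be\label{eq:taylor}
e_X(t)=K_Xt^2+O(|t|^3r_X^{-3})+\text{tiny},\qquad|t|\le r_X/2,
\ee
where $K_X=e_X''(0)/2$.

Take $t=\exp(-X^b)$, with $b\in(0,\frac13)$ so small that the tiny terms found so far, at the scales
$X$ and $2X$, are at most $t^3$. Let $\eps=\max\{e_{2X}(t),t^3\}$, so that $\eps\le Ct^2$ by
(\ref{eq:lip}). Lemma~\ref{lem:loc} gives $\Lam'\subset\Lam_{3X}$ with $|\Lam'|\le X/2$ and
$e_{\theta_E+t}(\Lam')\le\eps^*$. This interval meets $\Lam_{X/2}$. Otherwise
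$P_{\Lam_{3X}}(\theta_E+t)\ge0$ would have two orthogonal trial functions of tiny energy, contrary
to (a). So $\Lam'\subset\Lam_X$, and
$$
e_{2X}(t)\le e_X(t)\le\eps^*\le e_{2X}(t)+Ct^{2+2\eta}.
$$
By (\ref{eq:taylor}), $K_X-K_{2X}$ is tiny. Thus $K_X$ converges to some $K\ge0$, and $K_X-K$ is tiny.

\emph{Step 4: $K>0$.} Consider the intervals $\Lam=[-j,10X-j)$, $X\le j\le9X$. The function $F$ from
Lemma~\ref{lem:zeros} satisfies $F_{10X}(\theta_E+t-j\alpha,e_\Lam(t))=0$ for real $t$, and hence for
all $|t|<r_X$. So a zero of $e_\Lam$ gives a zero of $F_{10X}(\cdot,0)$ of at least the same order. The
$8X+1$ discs of radius $r_X$ around the points $\theta_E-j\alpha$ are disjoint, and
$F_{10X}(\cdot,0)$ has at most $20X+C$ zeros in them. Therefore one of these $e_\Lam$ has at most two
zeros in $|t|<r_X$.

Write this function as $e_\Lam=\mathcal B\,\phi$, where $\mathcal B$ is a Blaschke product of degree
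at most two for the disc and $0<|\phi|\le1$. By (\ref{eq:E1}) and Lemma~\ref{lem:hold}, there is a real
$t_0$ with $|t_0|\le r_X/2$ and $|\phi(t_0)|\ge e_\Lam(t_0)\ge\exp(-(\log X)^C)$. Harnack's inequality
for $-\log|\phi|$ extends this lower bound for $|\phi|$ to $|t|\le r_X/2$, with a larger $C$.

Let $s=\exp(-X^b)$ with $b$ as in Step~3. One of the points $t\in\{-s,0,s\}$ has distance at least
$s/2$ from the zeros of $\mathcal B$. At this point
$$
e_X(t)\ge e_\Lam(t)\ge\frac{s^2}{16}\exp(-(\log X)^C).
$$
If $K$ were zero, $e_X(t)/s^2$ would be tiny by (\ref{eq:taylor}). Hence $K>0$.

\emph{Step 5: Conclusion.} Given a small $\eps$, choose $X$ comparable to $(\log\frac1\eps)^{B'}$. Here
$B'>3$ is fixed so large that $e_{\theta_E}(\Lam_{X/8})$ and the tiny term in (\ref{eq:taylor}) are at
most $\eps^2$. Then $\eps$ itself is tiny, and $e_X(t)=(K+o(1))t^2+O(\eps^2)$ for tiny $t$. With
$t_n=\|\theta-\theta_E+n\alpha\|$ we claim, uniformly in $\theta$ as $\eps\to0$:
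\begin{enumerate}
\item[(c)] If $Kt_n^2\le\eps$, then $e_\theta(n+\Lam_X)\le(1+o(1))\eps$.
\item[(d)] If $e_\theta(\Lam)\le\eps$, then $Kt_n^2\le(1+o(1))\eps$ for some $n$ within distance $X$
of $\Lam$.
\end{enumerate}
Claim (c) is immediate. For (d), Lemma~\ref{lem:loc} gives $n_0\in\Lam$ with
$e_{\theta+n_0\alpha}(\Lam_{X/8})\le\eps^*$. By (b), there is an $n$ with $|n-n_0|\le X/2$ such that
$t_n\le X\nu(\eps^*)$, which is tiny. Since $e_{\theta+n\alpha}(\Lam_X)\le\eps^*$, claim (d) follows.

If $\eps$ is a fixed multiple of $w(x)$, then $X=o(x)$. So (c), (d), and (\ref{eq:det}) give
$$
\mu_c(w)=K\liminf_{n\to\infty}\frac{t_n^2}{w(n)}.
$$
It remains to identify $K$. Put $Y=X^2$. By (c), the set $D(Y,(1+o(1))\eps)$ contains $Y-2X$ disjoint
arcs of length $2\sqrt{\eps/K}$. Hence $\liminf\nu(\eps)/\sqrt\eps\ge2/\sqrt K$ by (\ref{eq:E1}).
Conversely, apply Lemma~\ref{lem:upper} with barriers $J_j\subset[jY,jY+X)$ and average over $\theta$.
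Together with (a) and (d), this yields
$$
Y\nu(\eps)\le\int_\T n_\theta([0,Y+X),\eps^*)\,d\theta=|D(Y+X,\eps^*)|\le(2+o(1))Y\sqrt{\eps/K}.
$$
Thus $\nu_0=2/\sqrt K$, and (\ref{eq:all}) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amo}]
On the spectrum we have $\gamma=\log\lambda$ and $\kappa=1$ by \cite{av}, so Theorem~\ref{thm:all}
applies. By reflection symmetry, $e_{-\theta_E}(\Lam_X)$ is tiny as well. By (b),
$\|2\theta_E-m_X\alpha\|$ is tiny for some $|m_X|\le4X$. The Diophantine condition forces $m_{2X}=m_X$
for large $X$, so $2\theta_E\in\Z+\alpha\Z$. Finally, adding a multiple of $\alpha$ to $\theta_E$ does
not change (\ref{eq:all}).
\end{proof}

\section{Appendix: Analytic cocycles}
\label{sec:coc}

Here we collect the consequences of analyticity used in Section~\ref{sec:qp}. They are variants of
known results. We keep the assumptions of that section. Recall that $\|Q_k\alpha\|<1/Q_{k+1}$, that
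$\|n\alpha\|>1/(2Q_k)$ for $0<|n|<Q_k$, that $Q_{k+2}\ge2Q_k$, and that $Q_k$ consecutive points of an
orbit meet every arc of length $3/Q_k$.

\begin{lemma}\label{lem:bar}
There are $c_2>0$ and $C_2\in\N$ such that the following holds for large $Q=Q_k$.
\begin{enumerate}
\item[(i)] For every $\theta$, each interval of length $2Q$ contains an interval $J$ with
$|J|=\floor{c_2Q}$ and $\|T_J\|\ge\E^{\gamma|J|/2}$.
\item[(ii)] If $Y\ge C_2Q$, the set of $\theta$ with $\|T_{[0,Y)}\|<\E^{\gamma Y/2}$ has measure at most
$C/Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By subadditivity, $M=\max_{\theta\in\T}\|T_{[0,L)}\|\ge\E^{\gamma L}$. In the strip we have
$\|T_{[0,L)}\|\le\E^{CL}$, so the three lines theorem gives $\|T_{[0,L)}\|\le CM$ for
$|\im\theta|\le1/L$. By Cauchy's estimate, $\|T_{[0,L)}\|\ge M/2$ on an arc of length $1/(CL)$. For
$L=\floor{c_2Q}$ with small $c_2$, any $Q$ consecutive points of an orbit meet this arc.

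(ii). This is a weak form of \cite[Lem.~4]{bj}. The function $u(\theta)=\frac1Y\log\|T_{[0,Y)}\|$ is
bounded and subharmonic in the strip, so $|\hat u(m)|\le C/|m|$ by \cite[Ch.~4]{bo}. Also
$\hat u(0)\ge\gamma$. The average $\bar u(\theta)=\frac1Q\sum_{j<Q}u(\theta+j\alpha)$ satisfies
$|u-\bar u|\le CQ/Y\le\gamma/4$ if $C_2$ is large. Averaging multiplies $|\hat u(m)|$ by
$|\sin(\pi Qm\alpha)|/|Q\sin(\pi m\alpha)|\le\min\{1,\pi|m|/Q\}$. Hence $\bar u$ has variance at most
$C/Q$, and Chebyshev's inequality applies.
\end{proof}

The cocycle at energy $E-\delta$ is uniformly hyperbolic. So the vectors $\vec u_\pm(0)$ are
multiples of real analytic unit vectors $\xi_\pm(\theta)$, which are periodic up to sign. Put
$$
F_X(\theta,z)=\det\big(T_{[0,X)}(z)\,\xi_-(\theta),\ \xi_+(\theta+X\alpha)\big).
$$
That the acceleration counts the zeros of Dirichlet determinants was shown in \cite{hs,wwyz}. We need a
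version for $F_X$ which is uniform in the energy.

\begin{lemma}\label{lem:zeros}
There is a $y>0$ such that, for all large $X$ and all small $\eps\ge0$, the function $F_X(\cdot,\eps)$
has at most $2\kappa X+C$ zeros in $\{|\im\theta|<y\}/\Z$, counting multiplicity. Moreover, those of the
sets $\{\theta\,|\,n_\theta([0,X),\eps)\ge i\}$, $i\ge1$, which differ from $\T$ consist of at most
$\kappa X+C$ closed arcs in total.
\end{lemma}

\begin{proof}
We use two results of Avila \cite[Thms.~5 and~6]{av}. The convex function $\gamma_y$ is piecewise affine
with slopes in $2\pi\Z$. And where it is positive and locally affine, the cocycle on $\im\theta=y$ is
uniformly hyperbolic. Thus, in some strip $0<\im\theta<y_0$, the cocycle at energy $E$ has stable and
unstable directions, and they are holomorphic.

Neither of them coincides identically with the direction of $\xi_-$ or $\xi_+$. Otherwise that direction
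would, by analytic continuation, be invariant at energy $E$ for real $\theta$. By (\ref{eq:push}), the
corresponding $0$-trajectory would then gain at least $\pi$ on $\vt_\pm$ over any two cells. This is
impossible, as its index is bounded. So we can fix a small $y>0$ such that $\xi_\pm$ are transversal to
both directions on the line $\im\theta=y$. Uniform hyperbolicity and transversality on this line persist
for small $\eps$.

Let $\varrho(\theta)$ be the multiplier of the cocycle on a continuous periodic section of the unstable
direction, chosen continuously in $\eps$. On the line we have, uniformly as $X\to\infty$,
$$
F_X(\theta,\eps)=\big(h_-(\theta)h_+(\theta+X\alpha)+o(1)\big)\prod_{j=0}^{X-1}\varrho(\theta+j\alpha),
$$
where $h_\pm$ are nonvanishing and continuous in $\theta$ and $\eps$. For $\eps=0$ the section can be
taken holomorphic, and $\gamma_y=\int_\T\log|\varrho(x+\mathrm{i}y)|dx$. By the Cauchy--Riemann
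equations, $\varrho$ has winding number $-\kappa$, and this persists for small $\eps$. So the argument
of $F_X$ changes by $-2\pi\kappa X+O(1)$ along the line. Since $F_X$ is real for real $\theta$, the first
claim follows from the argument principle.

On $\T$, the function $F_X$ is a nonvanishing multiple of $\sin\Delta$, where
$\Delta(\theta)=\Phi^\eps_{[0,X)}(\vt_-(0))-\vt_+(X)$ is real analytic. The sets in question are
$\{\Delta\ge(i-1)\pi\}$. Each component accounts for two zeros: either its two endpoints or, if it is a
point, a zero of order at least two.
\end{proof}

\begin{lemma}\label{lem:hold}
If $\alpha$ is Diophantine, there is a $b>0$ such that $\nu(\eps)\le\exp(-(\log\frac1\eps)^b)$ for small
$\eps$.
\end{lemma}

\begin{proof}
By Duarte and Klein \cite[Thm.~1.2]{dk}, for Diophantine $\alpha$ the Lyapunov exponent has a modulus of
continuity $C\exp(-C^{-1}(\log\frac1\eps)^{b'})$ near any analytic $\mathrm{SL}(2,\R)$ cocycle with
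positive exponent. On the other hand, the Thouless formula \cite{cl} gives
$$
\gamma(E-\eps)-\gamma(E)=\int\log\Big|1+\frac\eps{t-E}\Big|\,dN(t)\ge\nu(\eps)\log2-C\eps .
$$
The claim follows for any $b<\min\{b',1\}$.
\end{proof}

\section{Appendix: Shrinking targets}
\label{sec:target}

The theorem of Fuchs and Kim \cite{fk} concerns arcs with a common center. In the proof of
Theorem~\ref{thm:qp} the centers are unknown, so we need the following variant of its divergence part.

\begin{lemma}\label{lem:target}
Let $\alpha$ be irrational and $X_j=2^j$. Let $I_j\subset\T$ be arcs of length $r_j\le1/(2Q^+(X_j))$
with $\sum_jX_jr_j=\infty$. Then the set of points which lie in infinitely many of the sets
$B_j=\bigcup_{X_j\le n<2X_j}(I_j-n\alpha)$ has positive measure.
\end{lemma}

\begin{proof}
Fix $j$ and write $Q=Q(X_j)$, $Q^+=Q^+(X_j)$. The centers of the arcs of $B_j$ are more than $1/(2Q^+)$
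apart, so $|B_j|=X_jr_j$. Let $i\le j$. The arcs of $B_j$ which meet a given arc of $B_i$ have their
centers in an arc of length $r_i+r_j$.

If $X_i\ge Q$, this length is at most $1/Q^+$, and there are at most three such arcs. Hence
$|B_i\cap B_j|\le3(X_i/X_j)|B_j|$. If $X_i<Q$, split $[X_j,2X_j)$ into at most $2X_j/Q$ runs of at most
$Q$ consecutive integers. Each run contributes at most $2Q(r_i+r_j)+1\le2Qr_i+2$ arcs. Hence
$|B_i\cap B_j|\le4|B_i||B_j|+4(X_i/Q)|B_j|$. Summing over $i$ gives
$$
\sum_{i\le j}|B_i\cap B_j|\le4|B_j|\sum_{i\le j}|B_i|+14|B_j|.
$$
Since $\sum_j|B_j|=\infty$, the Cauchy--Schwarz inequality shows that $|\bigcup_{j\ge m}B_j|\ge\frac18$
for every $m$.
\end{proof}

\end{document}
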